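\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Elliptic curves of low degree]{Elliptic curves of low degree in the moduli space of rank two bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Sun's theorems on essential elliptic
curves in the moduli space $M$ of stable bundles of rank $2$ and fixed
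determinant of degree $1$ over a curve $C$ of genus $g\ge2$. Their
anticanonical degree is at least $6$, and those of degree $6$ are of
split type. Through the generic point of $M$ the degree is at least
$12$ when $g>4$. Sun took $C$ generic. Our proof gives the first
theorem for every $C$ and the second for every non-hyperelliptic $C$.
For generic $C$ of genus $g>6$ it replaces $12$ by the sharp bound $16$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge 2$ and a line
bundle $\sL$ of degree $1$ on it. The stable bundles of rank $2$ with
determinant $\sL$ form a Fano manifold $M$ of dimension $3g-3$. By the
degree of a curve $\phi:B\to M$ we mean $\deg\phi^*(-K_M)$.

The rational curves of least degree on $M$, and those of least degree
through its generic point, are described in \cite{Sun05} and
\cite{MS}; see \cite{Ca} for higher degrees. Genus one was taken up by
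Sun in \cite{Sun}. He calls $\phi:B\to M$ an \textbf{essential
elliptic curve} when both $B$ and the normalization of $\phi(B)$ are
elliptic curves. For generic $C$ he proved that such a curve has degree
at least $6$, and he classified those of degree $6$
\cite[Theorem 4.6]{Sun}. He also obtained the bound $12$ for curves
through the generic point of $M$ when $g>4$ \cite[Theorem 4.7]{Sun}.

Sun's proof divides into three cases, according to whether the bundle
$E$ on $C\times B$ defining $\phi$ is unstable, semistable of odd
degree or semistable of even degree on a general fiber of
$f:C\times B\to C$. Each case divides further. The tools are relative
Harder--Narasimhan filtrations, a Bogomolov type inequality and its
equality case (deduced from a theorem of Faltings), chains of
elementary transformations, and the moduli of semistable bundles on
$B$. Liu \cite{Liu} used the same method in rank $3$, and we know of
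no other proof of the two theorems. The bound $6$ alone also follows
from the very ampleness of the theta divisor \cite{BV}, which we do not
use.

This note proves both theorems without those tools. We twist $E$ by a
line bundle from $B$ of the least degree for which $V=f_*E$ is nonzero.
Then $V$ is a subsheaf of \emph{every} bundle of the family, so it has
rank $1$ or $2$, and Riemann--Roch bounds $\deg V$ from below in terms
of the degree of $\phi$. When that degree is small, rank $2$ would put
$\phi(B)$ inside a Hecke curve, which is rational. So $V$ is a line
bundle of large degree, and both theorems are read off from this (see
Theorems \ref{thm:six} and \ref{thm:twelve}). The assumption of
\cite{Sun} that $C$ covers no elliptic curve is not needed. For the
bound $12$ we keep only the assumption that $C$ is not hyperelliptic,
which Sun also makes \cite[Proposition 4.5]{Sun}.

Taking a minimal twist is a classical device for bundles on curves
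\cite[V.2.8]{Ha} and on ruled surfaces \cite{Br}. The sheaf $f_*E$, and
the idea of gaining one unit by a twist of degree $0$, occur in one of
Sun's three cases \cite[Proposition 4.3]{Sun}. The determinant in
Proposition \ref{prop:rank} is a simple form of the spectral curve of
\cite{FMW}.

Section 2 expresses the degree through the direct images of $E$.
Section 3 recalls Hecke curves, curves of split type and a dimension
count. The theorems are proved in Section 4.

\section{The degree formula in terms of direct images}

From now on $B$ is an elliptic curve, $\phi:B\to M$ is a nonconstant
morphism, and $f:X\to C$, $\pi:X\to B$ are the projections of
$X=C\times B$. We use two standard facts about $M$ (see \cite{Ra}).
First, $M$ carries a universal bundle, so there is a bundle $E$ on $X$
such that $E_y:=E|_{C\times\{y\}}$ represents $\phi(y)$ for all
$y\in B$. Second, $\phi^*T_M=R^1\pi_*\sE nd^0(E)$, while
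$\pi_*\sE nd^0(E)=0$.

A \emph{twist} of $E$ is a bundle $E\otimes\pi^*A$ with $A$ a line
bundle on $B$. It defines the same $\phi$. By the seesaw principle
$$\det E=f^*\sL\otimes\pi^*N$$
for a line bundle $N$ on $B$. We put
$$e=\deg N,\qquad V=f_*E,\qquad Q=R^1f_*E,\qquad
k=\tfrac12\deg\phi^*(-K_M).$$
The sheaf $V$ is torsion free, hence locally free; $Q$ may have
torsion. For a coherent sheaf $F$ on $C$ let
$$\delta(F)=\rk F-2\deg F .$$
This is additive in exact sequences. It vanishes on semistable bundles
of slope $1/2$ and is nonnegative on their subsheaves.

\begin{lem}\label{lem:degree} We have
\begin{gather}
\rk V-\rk Q=e,\qquad \deg V-\deg Q=e-c_2(E),\label{eq:RR}\\
k=2c_2(E)-e=\delta(V)-\delta(Q).\label{eq:k}
\end{gather}
In particular $k$ is an integer.
\end{lem}

\begin{proof} Note that $c_1(E)^2=2e$. The relative tangent bundle of
$f$ is trivial, so by Grothendieck--Riemann--Roch the class $[V]-[Q]$
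has rank $e$ and degree $\ch_2(E)=e-c_2(E)$. This is \eqref{eq:RR}, and
it gives the second equality of \eqref{eq:k}. The first is the usual
degree formula (cf. \cite{Ca}, \cite{Sun}): since $c_1(\sE nd^0(E))=0$,
Grothendieck--Riemann--Roch for $\pi$ gives
\[2k=-\ch_2(\sE nd^0(E))=4c_2(E)-c_1(E)^2=4c_2(E)-2e.\qedhere\]
\end{proof}

\begin{lem}\label{lem:positive} If $Q\ne0$, then $\delta(Q)<0$. Hence
$\delta(V)\le k$, with equality only if $Q=0$.
\end{lem}

\begin{proof} By Serre vanishing there is a line bundle $A$ on $B$ with
$R^1f_*(E\otimes\pi^*A)=0$. Let $S\subset B$ be any finite set with
more than $\deg A$ points. Then $A$ embeds in $\sO_B(S)$ with cokernel
of finite length, so $R^1f_*(E\otimes\pi^*\sO_B(S))=0$ too. Applying
$f_*$ to
$$0\to E\to E\otimes\pi^*\sO_B(S)\to\bigoplus_{y\in S}E_y\to0$$
we obtain a surjection $\bigoplus_{y\in S}E_y\to Q$. Its source is
semistable of slope $1/2$, so $\delta\le0$ on $Q$ and on all quotients
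of $Q$.

Suppose that $Q\neq0$ and $\delta(Q)=0$. Then $\delta\ge0$ on all
subsheaves of $Q$, so $Q$ is a semistable bundle of slope $1/2$. Fix a
stable quotient $Q_0$ of $Q$ of slope $1/2$. For some $y\in S$ the map
$E_y\to Q_0$ is nonzero, hence an isomorphism. But $\phi$ has finite
fibers, so $S$ can be chosen to contain no $y$ with $E_y\cong Q_0$, a
contradiction. The last assertion follows from \eqref{eq:k}.
\end{proof}

\begin{defn} We call $E$ \textbf{normalized} if $f_*E\ne0$ and $e$ is
minimal among the twists of $E$ with nonzero direct image.
\end{defn}

Let $\varepsilon:f^*V\to E$ be the evaluation map and
$\varepsilon_y:V\to E_y$ its restriction to $C\times\{y\}$.

\begin{lem}\label{lem:normal} Some twist of $E$ is normalized. If $E$
is normalized, then $\varepsilon_y$ is an injection of sheaves for every
$y\in B$. In particular $V$ then has rank $1$ or $2$.
\end{lem}

\begin{proof} Twists with $e>0$ have nonzero direct image by
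\eqref{eq:RR}. Fix $x\in C$. If $f_*(E\otimes\pi^*A)\neq0$, then by
semicontinuity $A^{-1}$ embeds in $E|_{\{x\}\times B}$, and this bounds
$\deg A$ from below. So a normalized twist exists. The kernel of
$\varepsilon_y$ is $f_*(E\otimes\pi^*\sO_B(-y))$, which is zero when
$E$ is normalized.
\end{proof}

\section{Hecke curves, curves of split type and generic bundles}

The material of this section is well known. Recall that, by L\"uroth's
theorem, the image of an essential elliptic curve is never contained in
the image of a rational map $\PP^1\dashrightarrow M$.

\begin{ex}\label{ex:hecke} Let $x\in C$, and let $F$ be a bundle of
rank $2$ with determinant $\sL(-x)$. The bundles $W\supset F$ with
$W/F\cong\CC_x$ correspond to the lines in $F(x)/F\cong\CC^2$, and form
a family over $\PP^1$. If some member is stable, we get a rational map
$\PP^1\dashrightarrow M$. This is the construction of \textbf{Hecke
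curves} in \cite{NR}.
\end{ex}

\begin{ex}\label{ex:split} Let $\xi$ be a line bundle of degree $0$ on
$C$, and let $\PP_\xi\cong\PP^{g-1}$ be the space of lines in
$H^1(C,\xi^2\otimes\sL^{-1})$. It parametrizes the nonsplit extensions
$$0\to\xi\to W\to\sL\otimes\xi^{-1}\to0.$$
Each such $W$ is stable, since a line subbundle of positive degree
would map isomorphically onto $\sL\otimes\xi^{-1}$ and split the
sequence. So the universal extension
$$0\to\xi\boxtimes\sO\to\sE\to(\sL\otimes\xi^{-1})\boxtimes\sO(-1)\to0$$
on $C\times\PP_\xi$ defines a morphism $\Phi_\xi:\PP_\xi\to M$.
Following \cite{Sun}, we say that $\phi$ is of \textbf{split type} if
$\phi=\Phi_\xi\circ\psi$ for some $\xi$ and some $\psi:B\to\PP_\xi$.
(The pair $(V_1,V_2)$ of \cite{Sun} is $(\xi,\sL\otimes\xi^{-1})$.) In
that case we may take for $E$ the pullback of $\sE$. It has
$e=-\deg\psi^*\sO(1)$, and $c_2(E)=0$ because $\deg\xi=0$. By
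\eqref{eq:k},
\begin{equation}\label{eq:split}k=\deg\psi^*\sO(1).\end{equation}
\end{ex}

\begin{lem}[cf. \cite{LN}]\label{lem:generic} Let $a\ge0$ be an integer
with $g>2a+2$. Outside a proper closed subset of $M$, no bundle has a
line subsheaf of degree $\ge-a$.
\end{lem}

\begin{proof} After saturating the subsheaf, such a bundle is a
nonsplit extension of $\sL\otimes\xi^{-1}$ by a line bundle $\xi$ of
degree $-b$, with $0\le b\le a$. As $h^1(\xi^2\otimes\sL^{-1})=g+2b$,
these extensions are parametrized by a projective bundle over
${\rm Pic}^{-b}(C)$ of total dimension $2g+2b-1<3g-3$.
\end{proof}

\section{Elliptic curves of least degree}

Write $\gon(C)\ge2$ for the gonality of $C$, the least degree of a line
bundle with two independent sections. In the next two propositions we
assume that
\begin{equation}\label{eq:small}
\phi\text{ is essential},\qquad k<8,\qquad k<2\gon(C).
\end{equation}

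\begin{prop}\label{prop:rank} Under \eqref{eq:small}, every normalized
$E$ has $\rk V=1$.
\end{prop}

\begin{proof} Otherwise $\rk V=2$. Let $D=\sL\otimes(\det V)^{-1}$ and
$n=\deg D=1-\deg V$. By Lemma \ref{lem:positive} we have
$2n=\delta(V)\le k<2\gon(C)$, so $h^0(D)\le1$. Therefore
$$\det\varepsilon\in H^0(X,f^*D\otimes\pi^*N)=H^0(C,D)\otimes H^0(B,N)$$
is a product $s\otimes t$. By Lemma \ref{lem:normal},
$\det\varepsilon_y=t(y)\,s$ is nonzero for every $y\in B$. Thus
$s\ne0$ and $t$ has no zero, so $N\cong\sO_B$.

It follows that $E^\vee\cong E\otimes f^*\sL^{-1}$. Since $\omega_B$ is
trivial, relative Serre duality gives
$$Q^\vee\cong f_*(E^\vee)\cong V\otimes\sL^{-1}.$$
Hence $Q$ has rank $2$ and $\deg Q\ge-\deg Q^\vee=n+1$, that is,
$\delta(Q)\le-2n$. Now \eqref{eq:k} gives $4n\le k<8$, so $n$ is $0$ or
$1$.

If $n=0$, all $\varepsilon_y$ are isomorphisms and $\phi$ is constant.
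If $n=1$, let $x$ be the zero of $s$. Then $E_y/V\cong\CC_x$ for all
$y$, so $\phi(B)$ lies in the rational curve of Example \ref{ex:hecke}
with $F=V$. In neither case is $\phi$ essential.
\end{proof}

\begin{prop}\label{prop:key} Under \eqref{eq:small}, one can choose a
normalized $E$ such that the line bundle $V$ satisfies
$$1-2\deg V<k.$$
\end{prop}

\begin{proof} By Proposition \ref{prop:rank} and Lemma
\ref{lem:positive}, it is enough to find a normalized $E$ with
$Q\neq0$. Take any normalized $E$ and suppose that $Q=0$. Then
\eqref{eq:RR} gives $e=1$ and $c_2(E)=1-\deg V$, so
$$c_2(E\otimes f^*V^{-1})=c_2(E)-e\deg V=1-2\deg V\neq0 .$$
Hence the section $\varepsilon$ of $E\otimes f^*V^{-1}$ vanishes at
some point $(x,y)$.

Let $G=E|_{\{x\}\times B}$. As $Q=0$, the formation of $f_*E$ commutes
with base change, so $\varepsilon$ restricts to a nonzero section of
$G$. This section vanishes at $y$, and the wedge product with it is a
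nonzero map
$$G\to\alpha:=N(-y),\qquad\deg\alpha=0 .$$
By Serre duality $H^1(B,G\otimes\alpha^{-1})\ne0$. Since $R^1f_*$
commutes with base change, the twist $E'=E\otimes\pi^*\alpha^{-1}$ has
$R^1f_*E'\neq0$. It still has $e=1$, so $f_*E'\ne0$ by \eqref{eq:RR},
and $E'$ is normalized.
\end{proof}

Sun's two theorems now follow.

\begin{thm}\label{thm:six} Let $C$ be any smooth projective curve of
genus $g\ge2$. Every essential elliptic curve $\phi:B\to M$ satisfies
$$\deg\phi^*(-K_M)\ge6 .$$
Equality holds if and only if $\phi$ is a composition
$$B\xrightarrow{\ \psi\ }\PP_\xi\xrightarrow{\ \Phi_\xi\ }M$$
with $\xi\in{\rm Pic}^0(C)$ and $\deg\psi^*\sO(1)=3$.
\end{thm}

\begin{proof} Such a composition has degree $6$ by \eqref{eq:split}.
Conversely, suppose that $k\le3$. Then \eqref{eq:small} holds, and
Proposition \ref{prop:key} gives a normalized $E$ with $\deg V\ge0$.
Each $E_y$ is stable of degree $1$ and contains $V$. So $\xi:=V$ has
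degree $0$ and is a subbundle of each $E_y$, and we have an exact
sequence
$$0\to f^*\xi\to E\to f^*(\sL\otimes\xi^{-1})\otimes\pi^*N\to0 .$$
By the K\"unneth formula its class is a map
$N\to H^1(C,\xi^2\otimes\sL^{-1})\otimes\sO_B$. The value of this map at
$y$ is the class of the extension $E_y$, which is nonzero by stability.
It therefore defines $\psi:B\to\PP_\xi$ with $\phi=\Phi_\xi\circ\psi$,
and $\deg\psi^*\sO(1)=k$ by \eqref{eq:split}.

If $k\le2$, then $h^0(B,\psi^*\sO(1))\le2$, so $\psi(B)$ lies in a line
and $\phi$ is not essential. Hence $k=3$.
\end{proof}

\begin{thm}\label{thm:twelve} Let $\phi:B\to M$ be an essential
elliptic curve through the generic point of $M$.
\begin{enumerate}
\item If $g>4$ and $C$ is not hyperelliptic, then
$\deg\phi^*(-K_M)\ge12$.
\item If $g>6$ and $\gon(C)\ge4$, then $\deg\phi^*(-K_M)\ge16$.
\end{enumerate}
In particular these bounds hold for generic $C$ of the stated genera.
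It suffices that $\phi(B)$ meet the open set of Lemma
\ref{lem:generic}, with $a=1$ in {\rm(1)} and $a=2$ in {\rm(2)}.
\end{thm}

\begin{proof} In both cases $\gon(C)\ge a+2$, and the claim is that
$k\ge2a+4$. If $k\le2a+3$, then \eqref{eq:small} holds, and Proposition
\ref{prop:key} gives a line bundle $V$ with $\deg V\ge-a$. By Lemma
\ref{lem:normal} it is a subsheaf of every $E_y$, so $\phi(B)$ misses
the open set of Lemma \ref{lem:generic}.
\end{proof}

\begin{rmk} The bound in (2) is attained. Let $W\in M$ have no line
subsheaf of degree $\ge-1$. Choose $x_1\ne x_2$ with
$h^0(\sO_C(x_1+x_2))=1$, and $F\subset W$ with
$W/F\cong\CC_{x_1}\oplus\CC_{x_2}$. The bundles $W'\supset F$ with
$W'/F\cong\CC_{x_1}\oplus\CC_{x_2}$ form a family over
$\PP^1\times\PP^1$. Line subsheaves of $F$ have degree $\le-2$, so
those of $W'$ have degree $\le0$. Thus we get a morphism
$\PP^1\times\PP^1\to M$.

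This morphism is injective. Indeed, two isomorphic members give two
inclusions $i,j:F\to W'$. The determinant of $i-\lambda j$ is a
quadratic polynomial in $\lambda$ with values in
$H^0(\sO_C(x_1+x_2))\cong\CC$, so it has a root $\lambda$. No map
$F\to W'$ has rank one, because line quotients of $F$ have degree
$\ge1$. Hence $i=\lambda j$, and the two members coincide.

A smooth curve $B$ of bidegree $(2,2)$ through the point $W$ is
therefore an essential elliptic curve. For this family $E/f^*F$
consists of a line bundle of degree $-2$ on each $\{x_i\}\times B$. So
$V=F$, and $Q$ contains $R^1f_*f^*F\cong F$ with colength $4$. By
\eqref{eq:k} we get $k=8$, that is, degree $16$. We do not decide here
whether $12$ is the best bound for $g=5$ and $g=6$.
\end{rmk}

\end{document}
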